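\documentclass[a4paper,10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hb}{\mathsf{H}}
\newcommand{\Vb}{\mathsf{V}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}

\title{Slicings of parallelogram polyominoes: \\ enumeration by telescoping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Beaton, Bouvel, Guerrini and Rinaldi introduced a Schr\"oder family of slicings of parallelogram polyominoes,
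whose succession rule lies between those for Catalan and Baxter numbers.
Using the kernel method and computer algebra, they also proved that two other families,
the $0$-skinny and the $2$-row-restricted slicings, are equinumerous.
We prove both results from the definitions, with one telescoping identity per family.
The two equinumerous families correspond to expanding the same product in two different orders.
This also yields a bijection between them, and the same computation with matrices shows that
$m$-skinny and $m$-row-restricted slicings have algebraic generating functions for every $m$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The Catalan, Schr\"oder and Baxter numbers
(sequences \textsc{a000108}, \textsc{a006318} and \textsc{a001181} in~\cite{OEIS})
can all be produced by succession rules~\cite{West,BM}.
Beaton, Bouvel, Guerrini and Rinaldi~\cite{BBGR} (see also the short version~\cite{BGR})
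placed the three sequences in a single picture, by cutting parallelogram polyominoes into rows and columns.
These \emph{slicings} are counted by the Baxter numbers, and limiting the widths of the rows gives smaller families.

Two enumerative theorems about these families are proved in~\cite{BBGR}.
The first says that the \emph{Schr\"oder slicings} grow by a rule lying between the Catalan and Baxter rules,
and are counted by the Schr\"oder numbers.
The count is obtained by reduction to a rule of West~\cite{West}.
The second says that the \emph{$0$-skinny} and the \emph{$2$-row-restricted} slicings
are counted by the same sequence $1,2,6,21,80,322,\ldots$ (\textsc{a106228}), and gives its generating function.
This is the harder of the two.
Its proof applies the kernel method once to a system of two equations,
then twice to an equation with two catalytic variables, and compares the outcomes by computer algebra.
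We know of no other proof, and the absence of a bijection is pointed out in~\cite{BBGR}.
Huh, Kim, Seo and Shin~\cite{HKSS} have since connected seven families counted by \textsc{a106228} bijectively,
but slicings are not among them.

The purpose of this article is to give one short proof of both theorems.
Instead of recording the label at which a branch of the generating tree ends,
we count the descendants of a vertex with a given label $(h,k)$.
Their generating function turns out to be a monomial in two fixed series:
it is $p^hq^k$ for $2$-row-restricted slicings, and $q^hp^k$, with the same $p$ and $q$, for $0$-skinny slicings.
Each formula is checked by a telescoping sum, so there is no functional equation to solve.
For the first theorem, whose original proof is already brief, the gain is that West's result is no longer needed.
For the second, the catalytic variables, the kernels and the computer all disappear.

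Counting descendants is a standard way of treating a generating tree, see for instance~\cite{DFR,KMY},
and looking for solutions in product form is familiar from the matrix-geometric method~\cite{Neuts}.
Our bijection is in the spirit of the passage from grammars to succession rules studied by Duchi, F\'edou and Rinaldi~\cite{DuFR}.
The slicings and their succession rules are due to~\cite{BBGR}.
What we contribute are the product formulas and their consequences.

Section~\ref{sec:slicings} recalls the definitions and rederives the succession rules, all at once.
Section~\ref{sec:gf} proves the two enumerative theorems.
These two sections are self-contained, and the remaining ones are by-products.
Section~\ref{sec:bijection} turns the proof into a bijection.
Section~\ref{sec:general} obtains the algebraicity of all the generating functions, which is conjectured in~\cite{BBGR}.
(The row-restricted case is also within the scope of the general theorems of Buchacher and Kauers~\cite{BK}
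and of Notarantonio and Yurkevich~\cite{NY} on systems with one catalytic variable.)
We do not revisit the families of paths, permutations and floorplans that are also studied in~\cite{BBGR}.

\section{Slicings and their succession rules}
\label{sec:slicings}

\subsection{Definition of the families}

We read the recursive definition of~\cite{BBGR} forwards, as a construction.

\begin{definition}
A \emph{Baxter slicing} of size $n$ is a polyomino divided into $n$ blocks,
obtained from a single cell (the initial block) by $n-1$ additions of the following kinds.
Here $w$ is the width of the current top row, and $k$ is the height of the current rightmost column.
\begin{itemize}
\item $\Hb_i$, for $1\le i\le w$: put a \emph{horizontal block} of width $i$ and height $1$ on the top row, flush with its right end.
\item $\Vb_j$, for $1\le j\le k$: put a \emph{vertical block} of height $j$ and width $1$ to the right of the rightmost column, flush with its top.
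\end{itemize}
\end{definition}

The block added last is the one containing the top right cell, and it is horizontal exactly when it is the whole top row.
So a slicing determines its sequence of additions.

\begin{definition}
For a horizontal block $u$, let $\ell(u)$ be its width,
and let $X(u)$ be the lowest point of the lower border of the polyomino having the same abscissa as the right edge of $u$.
Let $r(u)$ be the length of the maximal run of horizontal steps of this border that ends at $X(u)$.
A Baxter slicing is
\begin{itemize}
\item \emph{$m$-skinny} if $\ell(u)\le r(u)+m$ for all horizontal blocks $u$;
\item \emph{$m$-row-restricted} if $\ell(u)\le m$ for all horizontal blocks $u$.
\end{itemize}
\emph{Schr\"oder slicings} are the $1$-skinny ones, and \emph{Catalan slicings} are the $1$-row-restricted ones.
\end{definition}

\subsection{Growth of slicings}

A \emph{succession rule} gives the label of the root of a tree and, for each label, the finite list of the labels of its children.
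A family of slicings \emph{grows} according to a rule if its members can be labeled so that this tree is obtained,
the children of a slicing being the members of the family that are reached from it by one addition.

\begin{proposition}
\label{prop:growth}
The $m$-skinny slicings ($m\ge0$) and the $m$-row-restricted slicings ($1\le m\le\infty$) grow according to the rule
\begin{equation}
\textrm{root labeled } (1,1) \textrm{ \quad and \quad } (h,k) \rightsquigarrow
\begin{cases}
(1,k+1),\ldots,(h,k+1), & \textrm{by } \Hb_1,\ldots,\Hb_h,\\
(a,1),\ldots,(a,k-1),\ (b,k), & \textrm{by } \Vb_1,\ldots,\Vb_k,
\end{cases}
\tag{Rule}\label{rule}
\end{equation}
where $a=\min(h,m)+1$ and $b=h+1$ in the skinny case, and $a=b=\min(h+1,m)$ in the row-restricted case.
\end{proposition}

\begin{proof}
Let $w$ and $k$ be as above, and let $r\ge1$ be the length of the last horizontal run of the lower border.
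Initially $w=r=k=1$, and the additions send $(w,r,k)$ to
\[
(i,\,r,\,k+1) \textrm{ for } \Hb_i, \qquad
(w+1,\,1,\,j) \textrm{ for } \Vb_j \textrm{ with } j<k, \qquad
(w+1,\,r+1,\,k) \textrm{ for } \Vb_k.
\]
A horizontal block $u$ added now has $r(u)=r$.
This value never changes, since later additions do not alter the lower border up to $X(u)$.
Hence the allowed additions are $\Vb_1,\ldots,\Vb_k$ and $\Hb_1,\ldots,\Hb_h$,
where $h=\min(w,r+m)$ in the skinny case and $h=\min(w,m)$ in the row-restricted case.
The new values of $(h,k)$ are read from the display, noting that $\min(w,m)=\min(h,m)$ in both cases.
\end{proof}

Five special cases will be used.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & Catalan & Schr\"oder & Baxter ($m=\infty$) & $2$-row-restricted & $0$-skinny \\
\hline
$a$ & $1$ & $2$ & $h+1$ & $2$ & $1$ \\
$b$ & $1$ & $h+1$ & $h+1$ & $2$ & $h+1$ \\
\hline
\end{tabular}
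\end{center}
In the first column $h$ is always $1$, and dropping it leaves the usual Catalan rule $(k)\rightsquigarrow(1),\ldots,(k+1)$.
The second column is the rule called (NewSch) in~\cite{BBGR}, and the third is the usual Baxter rule~\cite{BM}.

Following~\cite{BBGR}, one rule \emph{specializes} another if there is a comparison relation $\preceq$ between their labels,
satisfied by the roots, with the following property:
whenever $\lambda\preceq\lambda'$, the productions of $\lambda$ inject into those of $\lambda'$ with $\preceq$ preserved.
By induction on the level, the first tree then embeds in the second.

\begin{corollary}
\label{cor:interpolation}
The Catalan rule specializes the Schr\"oder rule, which specializes the Baxter rule.
\end{corollary}

\begin{proof}
Write $(h,k)\preceq(h',k')$ when $h\le h'$ and $k=k'$, and match the productions given by the same addition.
This preserves $\preceq$, because $a$ and $b$ weakly increase along the first three columns of the table, and with $h$.
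\end{proof}

\section{Generating functions by telescoping}
\label{sec:gf}

All series are formal power series in $x$, and the exponent of $x$ in a generating function is the size.

\begin{lemma}
\label{lem:check}
Suppose that series $T_{h,k}$, one for each label of~\eqref{rule}, satisfy
\begin{equation}
T_{h,k}=1+x\sum_{j=1}^{k-1}T_{a,j}+x\sum_{i=1}^{h}T_{i,k+1}+xT_{b,k}.
\tag{Rec}\label{rec}
\end{equation}
Then the generating function of the family is $xT_{1,1}$.
\end{lemma}

\begin{proof}
The right-hand side is $1$ plus $x$ times the sum of $T$ over the children of $(h,k)$.
By induction on $n$, the coefficient of $x^n$ in $T_{h,k}$ is therefore the number of descendants
$n$ levels below a vertex labeled $(h,k)$. The root has size $1$.
\end{proof}

Our only other tool is the identity
\begin{equation}
y_1y_2\cdots y_N=1+\sum_{t=1}^{N}y_1\cdots y_{t-1}\,(y_t-1),
\tag{Tel}\label{tel}
\end{equation}
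which we always apply to the factors in the order in which they are written.

\subsection{The $0$-skinny and $2$-row-restricted slicings}

\begin{theorem}
\label{thm:main}
For every $n\ge1$, there are as many $0$-skinny slicings as $2$-row-restricted slicings of size $n$.
Their common generating function is the unique series $F$ such that
\begin{equation}
F=x(1+F)(1+F+F^2), \qquad\textrm{or equivalently}\qquad F=\frac{x(F+1)}{1-x(F+1)^2}.
\tag{$\dagger$}\label{eq:F}
\end{equation}
\end{theorem}

\begin{proof}
Define $F$ by~\eqref{eq:F}, which determines its coefficients one at a time.
Put $p=1+F$ and $q=1+pF$. Then $F=xpq$, so that
\[
p-1=xpq \qquad\textrm{and}\qquad q-1=xp^2q.
\]
For $2$-row-restricted slicings, take $T_{h,k}=p^hq^k$. By~\eqref{tel},
\begin{align*}
q^k\,p^h&=1+\sum_{j=1}^{k}q^{j-1}\cdot xp^2q+\sum_{i=1}^{h}q^kp^{i-1}\cdot xpq\\
&=1+x\sum_{j=1}^{k}T_{2,j}+x\sum_{i=1}^{h}T_{i,k+1}.
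\end{align*}
For $0$-skinny slicings, take instead $T_{h,k}=q^hp^k$. By~\eqref{tel},
\begin{align*}
p^{k-1}\,q^h\,p&=1+\sum_{j=1}^{k-1}p^{j-1}\cdot xpq+\sum_{i=1}^{h}p^{k-1}q^{i-1}\cdot xp^2q+p^{k-1}q^h\cdot xpq\\
&=1+x\sum_{j=1}^{k-1}T_{1,j}+x\sum_{i=1}^{h}T_{i,k+1}+xT_{h+1,k}.
\end{align*}
So~\eqref{rec} holds in both cases, and both generating functions equal $xT_{1,1}=xpq=F$.
\end{proof}

\subsection{The Schr\"oder slicings}

\begin{theorem}
\label{thm:schroeder}
The generating function of Schr\"oder slicings, and hence of the Schr\"oder rule of Corollary~\ref{cor:interpolation},
is that of the large Schr\"oder numbers:
\[
S=\frac{1-x-\sqrt{1-6x+x^2}}{2}=x+2x^2+6x^3+22x^4+90x^5+\cdots.
\]
\end{theorem}

\begin{proof}
The series $S$ satisfies $S(1-S)=x(1+S)$. This time, put $p=1+S$ and $q=1/(1-S)$.
Then $p-1=S=xpq$ and $q-1=Sq=xpq^2$. Take $T_{h,k}=pq^{h+k-1}$. By~\eqref{tel},
\begin{align*}
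q^{k-1}\,q^h\,p&=1+\sum_{j=1}^{k-1}q^{j-1}\cdot xpq^2+\sum_{i=1}^{h}q^{k+i-2}\cdot xpq^2+q^{h+k-1}\cdot xpq\\
&=1+x\sum_{j=1}^{k-1}T_{2,j}+x\sum_{i=1}^{h}T_{i,k+1}+xT_{h+1,k}.
\end{align*}
This is~\eqref{rec}, and $xT_{1,1}=xpq=S$.
\end{proof}

\section{Bijection between $0$-skinny and $2$-row-restricted slicings}
\label{sec:bijection}

The equations $p=1+xpq$ and $q=1+xp^2q$ from the proof of Theorem~\ref{thm:main} describe a family of trees.
Interpreting~\eqref{tel} on these trees explains where the product formulas come from.

\begin{definition}
A \emph{$PQ$-tree} is a finite rooted tree with nodes of type $P$ or $Q$, the root being of type $P$.
A $P$-node has two ordered \emph{slots}, of types $P,Q$, and a $Q$-node has three, of types $P,Q,P$.
Each slot is either empty or holds one child, whose type is that of the slot. The size is the number of nodes.
\end{definition}

We build such a tree one node at a time, starting from the root with both its slots \emph{open}.
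A step consists in listing the open slots, filling one of them with a new node,
and closing for good all those that come later in the list. The slots of the new node are open.
Slots of the same type are always listed from oldest to newest (from left to right within a node),
and we consider two ways of merging the types:
\begin{itemize}
\item[(R)] all the $Q$-slots, then all the $P$-slots;
\item[(S)] all the $P$-slots except the last, then all the $Q$-slots, then the last $P$-slot.
\end{itemize}
These are the orders of the factors in $q^kp^h$ and in $p^{k-1}q^hp$.

\begin{theorem}
Both the $2$-row-restricted slicings and the $0$-skinny slicings are in size-preserving bijection with $PQ$-trees,
by means of the orders \emph{(R)} and \emph{(S)} respectively.
\end{theorem}

\begin{proof}
With either order, a given tree $t$ is built in exactly one way.
Indeed, each step must fill the last open slot that is occupied in $t$, since an earlier choice would close it.
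This choice closes only slots that are empty in $t$, so the process continues until $t$ is complete.
It remains to match the steps with the additions in~\eqref{rule}.

Under (R), use the label $(h,k)$ when $h$ slots of type $P$ and $k$ slots of type $Q$ are open.
Filling the $i$-th $P$-slot gives the label $(i,k+1)$, and we call this step $\Hb_i$.
Filling the $j$-th $Q$-slot gives $(2,j)$, and we call this step $\Vb_j$.
This is the rule of $2$-row-restricted slicings.

Under (S), use the label $(h,k)$ when $h$ slots of type $Q$ and $k$ slots of type $P$ are open.
Filling the $i$-th $Q$-slot gives $(i,k+1)$, and we call this step $\Hb_i$.
Filling the $j$-th $P$-slot gives $(1,j)$ if $j<k$ and $(h+1,k)$ if $j=k$, and we call this step $\Vb_j$.
This is the rule of $0$-skinny slicings.
In both cases the initial label is $(1,1)$.
\end{proof}

For example, consider the tree of size $4$ in which the only child of the root is a $Q$-node, whose first two slots hold leaves.
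It corresponds to the $2$-row-restricted slicing $\Vb_1\Hb_1\Vb_1$ and to the $0$-skinny slicing $\Hb_1\Hb_1\Vb_1$.

\section{Generating functions for general $m$}
\label{sec:general}

For larger $m$, the two scalar series are replaced by $m\times m$ matrices.
We write $\be_1,\ldots,\be_m$ for the unit row vectors, $\one$ for the column vector of ones, and $\bI$ for the identity matrix.

We use the following standard fact.
A finite system $y_i=c_i+x\Phi_i(y_1,\ldots,y_N)$, $1\le i\le N$, with $c_i\in\mathbb{Q}$ and $\Phi_i$ polynomials over $\mathbb{Q}$,
has a unique solution in power series, and this solution is algebraic over $\mathbb{Q}(x)$.
(The coefficients are determined one at a time.
The Jacobian matrix is the identity modulo $x$, so $\mathbb{Q}(x,y_1,\ldots,y_N)$ has no nonzero derivation over $\mathbb{Q}(x)$.
In characteristic zero this means that the extension is algebraic~\cite[Ch.~VIII, \S5]{Lang}.)

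\begin{theorem}
For every finite $m\ge0$, the generating functions of $m$-row-restricted slicings and of $m$-skinny slicings are algebraic.
\end{theorem}

\begin{proof}
For $m=0$ they are $x/(1-x)$ and $F$. Let $m\ge1$.
By Lemma~\ref{lem:check}, it suffices to exhibit algebraic series satisfying~\eqref{rec}.

\emph{Row-restricted slicings.} Here $1\le h\le m$.
Let $\bL$ and $\bC$ be the matrices with rows $\be_h\bL=\be_1+\cdots+\be_h$ and $\be_h\bC=\be_{\min(h+1,m)}$.
Define matrices $\bP$ and $\bQ$ by the system
\[
\bP=\bI+x\bL\bP\bQ,\qquad \bQ=\bI+x\bC\bP\bQ,
\]
whose solution has algebraic entries. Telescoping gives
\[
\bP\bQ^k=\bI+\sum_{j=1}^{k}(\bQ-\bI)\bQ^{j-1}+(\bP-\bI)\bQ^k=\bI+x\bC\sum_{j=1}^{k}\bP\bQ^j+x\bL\bP\bQ^{k+1}.
\]
Hence $T_{h,k}=\be_h\bP\bQ^k\one$ satisfies~\eqref{rec}.

\emph{Skinny slicings.} The unknowns are now row vectors $\bA_1,\ldots,\bA_m$ and matrices $\bQ$ and $\bR$.
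For $h>m$ we set $\bA_h=\bA_m\bR^{h-m}$. The system
\begin{align}
\bA_h&=\be_{\min(h,m)}+x(\bA_1+\cdots+\bA_h)\bQ+x\bA_{h+1} &&(1\le h\le m), \label{eq:A}\\
\be_h\bQ&=\be_h+x\bA_{h+1} &&(1\le h\le m), \label{eq:Q}\\
\bR&=\bI+x\bR(\bQ+\bR-\bI) \label{eq:R}
\end{align}
again has a unique solution, with algebraic entries.
For $h\ge m$, multiplying~\eqref{eq:R} on the left by $\bA_h$ gives
\[
\bA_{h+1}-\bA_h=x\bA_{h+1}\bQ+x(\bA_{h+2}-\bA_{h+1}),
\]
so by induction~\eqref{eq:A} holds for all $h\ge1$.
With $c=\min(h,m)$, telescoping and~\eqref{eq:Q} give
\[
\be_c\bQ^{k-1}=\be_c+x\sum_{j=1}^{k-1}\bA_{c+1}\bQ^{j-1}.
\]
Multiplying~\eqref{eq:A} on the right by $\bQ^{k-1}\one$ now shows that
$T_{h,k}=\bA_h\bQ^{k-1}\one$ satisfies~\eqref{rec} with $a=c+1$ and $b=h+1$.
\end{proof}

\end{document}
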